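\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\cc}[1][n]{\{0,1\}^{#1}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\avgstretch}{{\sf avgStretch}}
\newcommand{\sign}{{\sf sign}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\seq}{\subseteq}
\newcommand{\Dict}{{\sf Dictator}}
\newcommand{\Maj}{{\sf Majority}}
\newcommand{\Parity}{{\sf XOR}}
\renewcommand{\Pr}{\mathop{\bf Pr\/}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{claim}[corollary]{Claim}
\newtheorem{question}[corollary]{Question}
\newtheorem{problem}[corollary]{Problem}

\begin{document}

\title{Every Balanced Boolean Function has a \\ Lipschitz Bijection to the Dictator}
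\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{mapping from $f$ to $g$}, for $f,g \colon \cc \to \{0,1\}$, is a permutation
$\psi$ of $\cc$ with $g \circ \psi = f$. Rao and Shinkar constructed an
$11$-Lipschitz mapping from $\Maj$ to $\Dict$.

We first determine the optimal constant: it is exactly $3$ for every odd $n \geq 5$.

We then remove all assumptions on the function. \emph{Every} balanced $f$ has a
$C$-Lipschitz mapping to $\Dict$, where $C$ is an absolute constant.

In the opposite direction a Lipschitz mapping need not exist, but we show that there is
always one of constant average stretch. More precisely, for every $A \seq \cc$ of
density $1/2$ there is a bijection from $\cc[n-1]$ to $A$ with average stretch $O(1)$.
This settles a problem of Benjamini, Cohen and Shinkar, for which the best previous
bound was $O(\sqrt n)$.
\end{abstract}

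\section{Introduction}\label{sec:intro}

Let $f,g \colon \cc \to \{0,1\}$. Following Rao and Shinkar~\cite{RS}, we call a
bijection $\psi \colon \cc \to \cc$ a \emph{mapping from $f$ to $g$} if
$g(\psi(x)) = f(x)$ for all $x$. Such a mapping exists as soon as $f$ and $g$ take the
value $1$ equally often, and the question is how much it has to stretch the edges of the
hypercube. We study this question when one of the two functions is $\Dict$ and the other
is an arbitrary balanced function. Our results are described below.

\subsubsection*{Bijections from $\Maj$ to $\Dict$}

Benjamini, Cohen and Shinkar~\cite{BCS} used a symmetric chain decomposition to construct
a bi-Lipschitz bijection between $\cc[n-1]$ and the Hamming ball $\Maj^{-1}(1)$. Rao and
Shinkar~\cite{RS} glued two such bijections along the middle layers, and obtained an
$11$-Lipschitz mapping from $\Maj$ to $\Dict$. We know of no later improvement of this
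constant; it is the one quoted in~\cite{JS}. In Section~\ref{sec:maj} we find the best
constant in every dimension.

\begin{theorem}\label{thm:maj}
For every odd $n \geq 5$ there is a $3$-Lipschitz mapping from $\Maj$ to $\Dict$, and
there is no $2$-Lipschitz one. For $n=3$ the best constant is $2$.
\end{theorem}

The upper bound is a short observation, valid for every self-dual function. The work is
in the lower bound. Unlike the mapping of~\cite{RS}, ours is not bi-Lipschitz on each of
the two halves.

\subsubsection*{Bijections from an arbitrary balanced function to $\Dict$}

Besides $\Maj$, Lipschitz mappings to $\Dict$ were known for $\Parity$~\cite{RS}, and for
a random balanced function, by a theorem of Johnston and Scott~\cite{JS}. Our main result,
proved in Section~\ref{sec:all}, is that neither structure nor randomness is needed.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that, for every $n$, every balanced function
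$f \colon \cc \to \{0,1\}$ has a $C$-Lipschitz mapping to $\Dict$.
\end{theorem}

In particular, every set of $2^{n-1}$ points in $\cc$ has a $C$-Lipschitz bijection onto
$\cc[n-1]$. The planar analogue of this statement, with $n^2$ points of $\mathbb Z^2$
mapped onto the $n \times n$ grid, was a question of Feige, and Dymond, Kalu\v{z}a and
Kopeck\'a~\cite{DKK} showed that it is false.

Theorem~\ref{thm:all} also tells us which functions can replace $\Dict$. For a balanced
$g$, let $\rho(g)$ be the least $r$ for which some bijection $g^{-1}(0) \to g^{-1}(1)$
moves every point by at most $r$.

\begin{corollary}\label{cor:target}
For all balanced $f$ and $g$ there is an $O(\rho(g))$-Lipschitz mapping from $f$ to $g$.
For $f = \Dict$ every mapping to $g$ has Lipschitz constant at least $\rho(g)$.
\end{corollary}

Indeed, a mapping $\phi$ from $\Dict$ to $g$ gives the bijection
$\phi(0 \circ w) \mapsto \phi(1 \circ w)$, which proves the lower bound. Conversely,
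partition $\cc$ into pairs of diameter at most $\rho(g)$ on which $g$ takes both values.
A $2$-regular bipartite multigraph has a perfect matching, so these pairs can be indexed
as $P_w$, $w \in \cc[n-1]$, with $P_w$ meeting $\{0 \circ w, 1 \circ w\}$. Send
$b \circ w$ to the point of $P_w$ at which $g = b$. This moves every point by at most
$\rho(g)+1$, so it is a $(2\rho(g)+3)$-Lipschitz mapping from $\Dict$ to $g$. Now compose
with the mapping of Theorem~\ref{thm:all}.

\subsubsection*{Bijections from $\Dict$ to an arbitrary balanced function}

Theorem~\ref{thm:all} cannot be reversed, since $\rho(\Maj) > n/2$, as was in effect
observed in~\cite{RS}. One therefore relaxes the Lipschitz condition to a bound on
$\avgstretch(\phi) = \E_{x,i}[\dist(\phi(x),\phi(x+e_i))]$. The following problem was
posed in~\cite{BCS}, and was restated in~\cite{RS} and~\cite{BS}.

\begin{problem}\label{problem:stretch}
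Can one find sets $A \seq \cc$ of density $1/2$ for which the average stretch of every
bijection $\cc[n-1] \to A$ tends to infinity with $n$?
\end{problem}

Constant average stretch was known for the Hamming ball~\cite{BCS}, for random
sets~\cite{RS,JS}, and for recursive majority~\cite{BS}. Boczkowski and Shinkar~\cite{BS}
also proved the bound $O(\log n)$ for tribes, and the bound $O(\sqrt n)$ for all sets. In
Section~\ref{sec:avg} we show that the answer is negative.

\begin{theorem}\label{thm:avg}
There is an absolute constant $C$ such that for every $n \geq 2$ and every $A \seq \cc$
of size $2^{n-1}$ there is a bijection $\phi \colon \cc[n-1] \to A$ with
$\avgstretch(\phi) \leq C$. Consequently, for every balanced $f$ there is a mapping from
$\Dict$ to $f$ with average stretch at most $C+1$.
\end{theorem}

The second statement follows by applying the first to $f^{-1}(0)$ and to $f^{-1}(1)$,
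because the edges in the first direction form a $1/n$ fraction of all edges. The theorem
covers all balanced halfspaces, which answers the second half of~\cite[Problem~5.1]{BCS}.
It also shows that the approach of Lovett and Viola~\cite{LV} to sampling lower bounds,
through the average stretch of bijections, cannot succeed for any set of density $1/2$.

Rao and Shinkar proposed a weaker form of Problem~\ref{problem:stretch}, in which the
domain is a second set of density $1/2$. Our two general theorems together rule this out
as well, whichever way the average is taken.

\begin{corollary}\label{cor:two}
Let $A,B \seq \cc$ have size $2^{n-1}$, and let $(x,x')$ be a random pair of distinct
points of $A$, with any distribution. Then some bijection $\theta \colon A \to B$ satisfies
$\E[\dist(\theta(x),\theta(x'))/\dist(x,x')] = O(1)$.
\end{corollary}

To see this, take $\psi \colon A \to \cc[n-1]$ from Theorem~\ref{thm:all} and
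$\phi \colon \cc[n-1] \to B$ from Theorem~\ref{thm:avg}. Let
$\theta = \phi \circ \sigma \circ \psi$, where $\sigma$ is a uniformly random automorphism
of the hypercube. A shortest path from $\psi(x)$ to $\psi(x')$ has $O(\dist(x,x'))$ edges,
and $\sigma$ sends each of them to a uniformly random edge. So the bound holds on average
over $\sigma$.

\subsection{Notation}\label{sec:notation}

We identify $\cc$ with $\F_2^n$. We write $e_i$ for the unit vectors, $|x|$ for the
Hamming weight, $\dist$ for the Hamming distance, and $x \circ y$ for the concatenation
of strings. A map is \emph{$C$-Lipschitz} if it multiplies distances by at most $C$; on a
hypercube it suffices to check this on edges. A function $f$ is \emph{balanced} if
$|f^{-1}(1)| = 2^{n-1}$, and \emph{self-dual} if complementing all input bits always
changes its value. We have $\Dict(x) = x_1$ and $\Parity(x) = |x| \bmod 2$, and
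$\Maj(x) = 1$ exactly when $|x| > n/2$. The symbol $\log$ is the logarithm to base $2$.

All implied constants are absolute. Every map from a hypercube into $\cc$ is
$n$-Lipschitz, so in Sections~\ref{sec:all} and~\ref{sec:avg} we assume throughout that
$n$ exceeds a suitable absolute constant.

\section{An Optimal Bijection from $\Maj$ to $\Dict$}\label{sec:maj}

This section contains the proof of Theorem~\ref{thm:maj}. The upper bound uses the
consecutive sums that also appear in the mapping from $\Dict$ to $\Parity$ recalled
in~\cite{RS}.

\begin{proposition}\label{prop:selfdual}
If $f$ is self-dual, then $\psi(x) = (f(x),\, x_1+x_2,\, x_2+x_3, \dots,\, x_{n-1}+x_n)$
is a $3$-Lipschitz mapping from $f$ to $\Dict$.
\end{proposition}

\begin{proof}
The last $n-1$ bits determine $x$ up to complementation, and $f(x)$ distinguishes the two
possibilities. Flipping one input bit changes at most two of the sums.
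\end{proof}

For $n=3$, let $\psi(x) = (\Maj(x),x_1,x_2)$ when $|x| \in \{1,2\}$, and let
$\psi(111) = 100$ and $\psi(000) = 011$. This is a $2$-Lipschitz mapping. A $1$-Lipschitz
bijection is a graph automorphism, and it cannot send the six edges cut by $\Maj$ to the
four edges cut by $\Dict$. It remains to prove the lower bound for $n \geq 5$. We write
$B(c)$ for the ball of radius $1$ around $c$.

\begin{claim}\label{claim:diam}
A subset of a hypercube with at least five points and diameter at most $2$ is contained
in some ball $B(c)$.
\end{claim}

\begin{proof}
Suppose that the set has points of both parities. Any two points of opposite parity are
then adjacent. Two vertices have at most two common neighbors, so one parity class is a
single point, and we take it as $c$. Otherwise, translate the set so that it contains $0$.
The remaining points are at least four pairwise intersecting $2$-element sets. They
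therefore share an element $i$, and we take $c = e_i$.
\end{proof}

\begin{proposition}
For $n = 2m+1 \geq 5$ there is no $2$-Lipschitz mapping from $\Maj$ to $\Dict$.
\end{proposition}

\begin{proof}
Suppose that $x \mapsto \Maj(x) \circ F(x)$ is such a mapping, with
$F \colon \cc \to \cc[2m]$. Let $L_j$ be the set of points of weight $j$. The map $F$ is
$2$-Lipschitz, it is injective on each of the two halves, and it sends the endpoints of an
edge between $L_m$ and $L_{m+1}$ to points at distance at most $1$.

For $x \in L_m$, let $W_x$ consist of the $m+1$ upper neighbors of $x$, and put
$G(x) = F(x)$. For $z \in L_{m+2}$, let $W_z$ consist of $z$ and its $m+2$ lower
neighbors. Any two of these neighbors have a common neighbor in $L_m$, so $F(W_z)$ has
diameter at most $2$. It has $m+3 \geq 5$ points, and we let $G(z)$ be a center given by
Claim~\ref{claim:diam}. Thus $F(W_v) \seq B(G(v))$ for all $v \in L_m \cup L_{m+2}$.

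\paragraph{Step 1: $G$ is injective.}
It is injective on $L_m$ because $F$ is. Suppose that $G(z) = G(v)$ with $z \in L_{m+2}$
and $v \neq z$. Since $|W_z \cap W_v| \leq 2$, the set $F(W_z \cup W_v)$ has at least
$(m+3)+(m+1)-2 = 2m+2$ points. But it lies in a ball of $2m+1$ points.

It follows that, for each $y \in L_{m+1}$, the map $G$ is a bijection from the $2m+1$
neighbors of $y$ onto $B(F(y))$. In particular there is a unique $k(y)$ such that
$G(y + e_{k(y)}) = F(y)$.

\paragraph{Step 2: $k(y)$ does not depend on $y$.}
Let $k = k(y)$, and let $y' = y+e_k+e_j$, where $y_j \neq y_k$. The common neighbors of
$y$ and $y'$ are $y+e_k$ and $y'+e_k$. Hence $F(y) = G(y+e_k) \in B(F(y'))$, so $F(y)$ and
$F(y')$ are adjacent and $B(F(y)) \cap B(F(y')) = \{F(y),F(y')\}$. The point $G(y'+e_k)$
lies in this intersection, and by Step~1 it is not $F(y)$. So it is $F(y')$, which means
that $k(y') = k$. The transpositions $(k\ j)$ generate the symmetric group, so $k(y) = k$
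on all of $L_{m+1}$.

\paragraph{Step 3: counting.}
Let $z \in L_{m+2}$ have $z_k = 1$, and let $y = z+e_k$. Then
$F(z) \in B(G(z)) = B(F(y))$, so $F(z) = G(v)$ for a neighbor $v$ of $y$. We cannot have
$v + e_k \in L_{m+1}$, as this would give $F(z) = F(v+e_k)$. Since $y_k = 0$, this
excludes $z$ and all lower neighbors of $y$. Hence $v \in L_{m+2}$ and $v_k = 0$. The
assignment $z \mapsto v$ is injective, because $G(v) = F(z)$ determines $z$. Therefore
$\binom{2m}{m+1} \leq \binom{2m}{m+2}$, which is false.
\end{proof}

\section{A Bijection from any Balanced Function to $\Dict$}\label{sec:all}

We now prove Theorem~\ref{thm:all}. Proposition~\ref{prop:selfdual} rests on a Lipschitz
linear map on whose fibers $f$ is balanced. The key lemma says that every balanced $f$
nearly has such a map, provided that we allow fibers of polynomial size.

\begin{lemma}\label{lemma:fold}
Let $k = \lfloor (\log n)/4 \rfloor$ and $d = 13k$. For every balanced $f$ there is a
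$3^{13}$-Lipschitz linear surjection $F \colon \F_2^n \to \F_2^{n-d}$ such that
\[
  \Bigl| \sum_{x \in F^{-1}(w)} (-1)^{f(x)} \Bigr| \leq \frac{2^d}{n}
  \qquad \text{for all } w \in \F_2^{n-d}.
\]
\end{lemma}

The position of a point inside its fiber takes about $d$ bits to record, and these bits
may change arbitrarily along an edge. Hamming codes let us store them at constant cost.

\begin{lemma}\label{lemma:tile}
Let $k,R \geq 1$, $N \geq R2^k$ and $0 \leq s \leq Rk$ be integers. There is a bijection
$E \colon \cc[N-s] \times [2^s] \to \cc[N]$ such that
$\dist(E(w,a),E(w',a')) \leq 3\,\dist(w,w') + 2R$ for all $w,w',a,a'$.
\end{lemma}

\begin{proof}
Write $s$ as a sum of at most $R$ positive integers $t \leq k$. Reserve a block of $2^t-1$
coordinates for each summand, and use the identity on all other coordinates. It suffices to
construct, for one block, a bijection $\cc[2^t-1-t] \times [2^t] \to \cc[2^t-1]$ that
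satisfies the bound with $R=1$.

Index the block by the nonzero $g \in \F_2^t$. Each word is uniquely the sum of a word of
the Hamming code $\{x : \sum_g x_g g = 0\}$ and one of the $2^t$ words of weight at most
$1$. For each $g$ with $|g| \geq 2$, fix a decomposition
\begin{equation}\label{eq:split}
  g = g' + g'', \qquad 0 < |g'|,|g''| < |g|.
\end{equation}
The $2^t-1-t$ codewords $e_g+e_{g'}+e_{g''}$ form a triangular system, and hence a basis of
the code. Send $(w,a)$ to the combination of this basis with coefficients $w$, plus the
$a$th word of weight at most $1$.
\end{proof}

We first deduce the theorem, and prove Lemma~\ref{lemma:fold} afterwards.

\subsection{The mapping}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $F$ from Lemma~\ref{lemma:fold}. Fix $b \in \{0,1\}$, let $A = f^{-1}(b)$, and put
$\gamma(w) = |A \cap F^{-1}(w)| - 2^{d-1}$. Then $|\gamma| \leq 2^{d-1}/n$ and
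$\sum_w \gamma(w) = 0$.

For $S \seq \cc[n-d]$, let $\partial S$ be the set of points outside $S$ that have a
neighbor in $S$. By the edge-isoperimetric inequality at least $\min(|S|,|S^c|)$ edges
leave $S$, so $\min(|S|,|S^c|) \leq n|\partial S|$. As
$\sum_{S} \gamma = -\sum_{S^c} \gamma$, we get
\[
  |A \cap F^{-1}(S)| \leq 2^{d-1}|S| + \frac{2^{d-1}}{n}\min(|S|,|S^c|)
  \leq 2^{d-1}|S \cup \partial S|.
\]
By Hall's theorem there is a bijection $x \mapsto (w(x),a(x))$ from $A$ to
$\cc[n-d] \times [2^{d-1}]$ with $\dist(w(x),F(x)) \leq 1$ for all $x \in A$.

Do this for both values of $b$. Take $E$ from Lemma~\ref{lemma:tile} with $N = n-1$,
$s = d-1$ and $R = 13$, and define
\[
  \psi(x) = f(x) \circ E(w(x),a(x)).
\]
This is a mapping from $f$ to $\Dict$. For adjacent $x$ and $x'$ we have
$\dist(w(x),w(x')) \leq 3^{13}+2$, and hence
$\dist(\psi(x),\psi(x')) \leq 1 + 3(3^{13}+2) + 26$.
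\end{proof}

\subsection{Nearly balanced fibers}

Call a tuple $(v_1,\dots,v_j)$ of vectors in $\F_2^N$ \emph{spread} if, for every
$g \in \F_2^j$, the class $K_g = \{ i \in [N] : (v_1(i),\dots,v_j(i)) = g \}$ has at least
$N/3^j$ elements. A spread tuple is linearly independent. If $N \geq n/2$ and $j \leq k$,
then its classes have size at least $n^{0.6}/2 \geq 2^k$.

\begin{claim}\label{claim:quotient}
If $N \geq n/2$ and $(v_1,\dots,v_k)$ is spread, then the span of $v_1,\dots,v_k$ is the
kernel of a $3$-Lipschitz linear surjection $\F_2^N \to \F_2^{N-k}$.
\end{claim}

\begin{proof}
The output bits are the following linear forms.
\begin{enumerate}
\item $x_i$, for each $i \in K_0$.
\item $x_i + x_{i'}$, for each $g \neq 0$ and each two consecutive elements $i,i'$ of $K_g$.
\item For each $g$ with $|g| \geq 2$, one form $x_i+x_{i'}+x_{i''}$ with $i \in K_g$,
$i' \in K_{g'}$ and $i'' \in K_{g''}$, where $g',g''$ are as in~\eqref{eq:split}.
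\end{enumerate}
Each class is needed at most $2^k$ times in item~3, so the indices used there can be
chosen all distinct. Every variable then occurs in at most three forms. The number of forms
is $N - (2^k-1) + (2^k-1-k) = N-k$. They all vanish exactly when $x$ is constant on each
$K_g$ and its value there is a linear function of $g$, that is, when $x$ is in the span of
$v_1,\dots,v_k$. The kernel has dimension $k$, so the map is onto.
\end{proof}

We choose the kernel one vector at a time, using a potential that is at most squared in
each step. This device comes from coding theory; see Cohen~\cite{Cohen} and, for an
exponential potential, Guruswami, H{\aa}stad, Sudan and Zuckerman~\cite{GHSZ}.

\begin{proof}[Proof of Lemma~\ref{lemma:fold}]
Let $\lambda = 1/(2n)$. For a subspace $V \leq \F_2^n$ put
\[
  s_V(x) = \sum_{v \in V} (-1)^{f(x+v)}, \qquad
  \alpha_\pm = \E_x\, e^{\pm \lambda s_V(x)}, \qquad
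  \Phi(V) = \alpha_+ + \alpha_- - 1.
\]
Since $s_V$ has mean zero, $\alpha_\pm \geq 1$. If $u \notin V$, then
$s_{V+\langle u \rangle}(x) = s_V(x) + s_V(x+u)$. For uniformly random $u \in \F_2^n$ the
points $x$ and $x+u$ are independent. So the potential computed from the function
$s_V(x)+s_V(x+u)$, which is always positive, has expectation
$\alpha_+^2+\alpha_-^2-1 \leq \Phi(V)^2$. Hence any set of density at least $1-\delta$ that
is disjoint from $V$ contains a vector $u$ with
\begin{equation}\label{eq:square}
  \Phi(V + \langle u \rangle) \leq \Phi(V)^2/(1-\delta).
\end{equation}

We start with $F$ the identity and $V = \{0\}$, and perform $13$ rounds. At the beginning
of a round $F \colon \F_2^n \to \F_2^N$ is a linear surjection with kernel $V$, and
$N \geq n/2$. During the round we add vectors $u_1,\dots,u_k$ to $V$, one by one, keeping
$(Fu_1,\dots,Fu_j)$ spread. For uniform $u$ the vector $Fu$ is uniform. By Hoeffding's
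inequality, it splits each of the current classes into two parts of at least a third of its
size, except with probability at most $2^{k+1}\exp(-n^{0.6}/36) \leq \delta := e^{-\sqrt n}$.
Such a $u$ keeps the tuple spread, and in particular lies outside the current $V$. We
choose one that satisfies~\eqref{eq:square}. At the end of the round we compose $F$ with
the map of Claim~\ref{claim:quotient}, so that its kernel is again $V$.

The final $F$ is $3^{13}$-Lipschitz, and its kernel $V$ has dimension $d$. Initially
$\Phi = 2\cosh\lambda - 1 \leq e^{\lambda^2}$, and $\Phi/(1-\delta)$ is at most squared in
each step. Since $2^d \leq n^{13/4}$, for every $x$ we obtain
\[
  2^{-n} e^{\lambda |s_V(x)|} \leq \Phi(V)
  \leq (1-\delta)^{-2^d} e^{2^d\lambda^2} \leq 2e^{2^d \lambda^2}.
\]
Thus $|s_V(x)| \leq 2n(n+1) + 2^d/(2n)$. This is at most $2^d/n$, because
$2^d \geq 2^{-13}n^{13/4}$.
\end{proof}

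\section{A Bijection onto any Set with Constant Average Stretch}\label{sec:avg}

In this section we prove Theorem~\ref{thm:avg}. Optimal transport was already used
in~\cite{BS}, where the stretch was bounded by the distance that points travel. That
distance can be of order $\sqrt n$, so we have to bound the stretch directly. We first
construct a map of low sensitivity onto $A$ whose input is a vector of random signs and
random magnitudes. We then compute the magnitudes from the input bits themselves.

It is convenient to regard $A$ as a subset of $\{\pm 1\}^n$. We assume that no coordinate
is constant on $A$, since otherwise $A$ is a subcube and there is nothing to prove. Let
$Z \in \R^n$ have independent coordinates with density $p(t) = e^{-|t|}/2$. Let $Z^j$ be
obtained from $Z$ by reversing the sign of $Z_j$. Let $\widetilde Z^j$ be obtained by
keeping this sign and replacing $|Z_j|$ with an independent copy.

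\begin{lemma}\label{lemma:transport}
There is a function $h \colon A \to \R$ such that the map
\[
  Y(z) = \operatorname*{argmax}_{y \in A}\ \bigl(\langle z,y \rangle - h(y)\bigr)
\]
has the following properties.
\begin{enumerate}
\item $Y(Z)$ is uniformly distributed on $A$.
\item $\Pr[\dist(Y(Z),\sign(Z)) > n^{0.6}] \leq n^{-3}$.
\item $\sum_j \E[\dist(Y(Z),Y(Z^j))] \leq 70n$.
\item $\sum_j \E[\dist(Y(Z),Y(\widetilde Z^j))] = O(n^{0.9})$.
\end{enumerate}
\end{lemma}

The maximizer is unique for almost every $z$, and ties are broken by a fixed order. The
lemma is proved in Section~\ref{sec:transport}. We also need a sparse invertible matrix
that expands short vectors.

\begin{claim}\label{claim:matrix}
There is an invertible $n \times n$ matrix $M$ over $\F_2$, with columns of weight at most
$301$, such that $|Mu| \geq 150|u|$ whenever $|u| \leq n^{0.95}$.
\end{claim}

\begin{proof}
Take $2n^2$ independent vectors, each the sum of $301$ independent uniformly random unit
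vectors. A linear form of weight $w \geq 1$ is nonzero on such a vector with probability
$(1-(1-2w/n)^{301})/2 \geq 1/n$. So the vectors span $\F_2^n$, except with probability at
most $2^n e^{-2n}$.

The sum of $k \leq n^{0.95}$ of the vectors is a sum of $L = 301k$ random unit vectors. It
has weight at least $L/2$, unless more than $L/4$ of these unit vectors repeat an earlier
one. The latter has probability at most $2^L (L/n)^{L/4} \leq n^{-L/100} \leq n^{-3k}$.
Since $\sum_{k \geq 1} (2n^2)^k n^{-3k} = o(1)$, there is an outcome in which the vectors
span and all these sums have weight at least $150k$. Choose a basis among them.
\end{proof}

\subsection{The mapping}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Choose the following objects independently at random.
\begin{itemize}
\item A uniform permutation $\pi$ of the coordinates, and a uniform $b \in \F_2^n$.
\item Sets $W_1,\dots,W_n \seq [n]$, each containing each element independently with
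probability $n^{-0.9}$.
\item For every $j$ and every $\alpha \in \{0,1\}^{W_j}$, an exponential variable
$U_j(\alpha)$ of mean $1$.
\end{itemize}
For $x \in \cc$ define $z(x) \in \R^n$ and $G(x) \in A$ by
\[
  z(x)_j = (-1)^{(\pi M x + b)_j}\, U_j(x|_{W_j}), \qquad G(x) = Y(z(x)).
\]
For fixed $x$, and conditionally on $\pi$ and the sets $W_j$, the vector $z(x)$ is
distributed as $Z$. In particular $z(x)$ is independent of $\pi$, and $G(x)$ is uniform on
$A$. We show that $G$ has small stretch and is close to being two-to-one.

\paragraph{Step 1: the stretch of $G$.}
To pass from $z(x)$ to $z(x+e_i)$ we reverse the signs on the support of $\pi M e_i$, and
we resample the magnitudes of the coordinates $j$ with $i \in W_j$. Condition on $\pi$ and
the $W_j$, and make these changes one at a time. Every intermediate vector is distributed
as $Z$. A given coordinate is reversed with probability at most $301/n$, and is resampled
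with probability $n^{-0.9}$. By items~3 and~4 of Lemma~\ref{lemma:transport},
\begin{equation}\label{eq:stretchG}
  \E[\avgstretch(G)] \leq \frac{301}{n} \cdot 70n + n^{-0.9} \cdot O(n^{0.9}) = O(1).
\end{equation}

\paragraph{Step 2: $G$ is nearly equidistributed.}
Apply Lemma~\ref{lemma:tile} with $N = n$, $R = 4$, $k = \lfloor \log(n/4) \rfloor$ and
$s = 4k$. It partitions $\{\pm1\}^n$ into \emph{cells} of diameter at most $8$ and of a
common size $K \geq (n/8)^4$. Let $D(x)$ be the set of coordinates in which $G(x)$ differs
from $\sign(z(x))$, and call $x$ \emph{good} if $|D(x)| \leq n^{0.6}$. For a cell $P$, let
$N(P)$ be the number of good $x$ with $G(x) \in P$, and let $m(P) = 2|A \cap P|$. We claim
that
\begin{equation}\label{eq:equi}
  \E \sum_P |N(P) - m(P)| = O(2^n/n).
\end{equation}
The proof is a count of collisions, as in the leftover hash lemma~\cite{ILL}. Fix $x$, and
let $q(u)$ be the probability that $x$ and $x+u$ are both good and that $G$ sends them to
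the same cell.

\emph{Near pairs.} Let $|u| \leq n^{0.95}$ and $w = |Mu|$. The signs of $z(x)$ and
$z(x+u)$ differ exactly on the support of $\pi M u$. If $G(x)$ and $G(x+u)$ share a cell,
then $D(x)$ or $D(x+u)$ contains at least $w/2-4$ elements of this support. The support is
a uniformly random set of size $w$. It is independent of $z(x)$, and it is also independent
of $z(x+u)$. Therefore $q(u) \leq 2 \cdot 2^w (n^{-0.4})^{w/2-4}$, and by
Claim~\ref{claim:matrix},
\[
  \sum_{|u| \leq n^{0.95}} q(u)
  \leq 2n^{1.6} \sum_{\ell \geq 0} n^\ell (2n^{-0.2})^{150\ell}
  \leq 4n^{1.6} \leq K/n^2.
\]

\emph{Far pairs.} For $I \seq [n]$ and $v \in \F_2^n$, obtain $Z'$ from $Z$ by reversing
the signs on the support of $v$ and resampling the magnitudes outside $I$. Let
$\kappa(I,v)$ be the probability that $Y(Z)$ and $Y(Z')$ share a cell. Conditionally on
$\pi$ and the $W_j$, the pair $(z(x),z(x+u))$ is distributed as $(Z,Z')$, with
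$v = \pi M u$ and with $I$ the set of those $j$ for which $W_j$ misses the support of $u$.
If $|u| > n^{0.95}$, then this set equals a given $I$ with probability at most
$\eta^{|I|}$, where $\eta = \exp(-n^{0.05})$. As $\pi M$ is invertible,
\[
  \sum_{|u| > n^{0.95}} q(u) \leq \sum_{I \seq [n]} \eta^{|I|} \sum_{v \in \F_2^n} \kappa(I,v).
\]
Now let $v$ be uniformly random. Then the coordinates of $Z'$ outside $I$ are independent
of $Z$. For $I = \emptyset$ this gives $\sum_v \kappa(\emptyset,v) = 2^{-n}\sum_P m(P)^2$.
For general $I$, the point $Y(Z')$ is almost surely determined by its own coordinates in
$I$ together with the coordinates of $Z'$ outside $I$. So it belongs to a list of at most
$2^{|I|}$ points that is independent of $Z$. Since $Y(Z)$ falls in a given cell with
probability at most $2K/2^n$, we get $\sum_v \kappa(I,v) \leq 2^{|I|} \cdot 2K$. The
nonempty sets $I$ thus contribute at most $2K((1+2\eta)^n - 1) \leq K/n^2$.

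Adding the two cases and summing over $x$, we have
$\E \sum_P N(P)^2 \leq \sum_P m(P)^2 + 2^{n+1}K/n^2$. The numbers $m(P) - \E[N(P)]$ are
nonnegative, and by item~2 of Lemma~\ref{lemma:transport} their sum is at most $2^n/n^3$.
Also $m(P) \leq 2K$. Hence
\[
  \E \sum_P (N(P)-m(P))^2
  \leq 2^{n+1}K/n^2 + 2\sum_P m(P)\bigl(m(P) - \E[N(P)]\bigr) = O(2^nK/n^2).
\]
There are $2^n/K$ cells, so~\eqref{eq:equi} follows by the Cauchy--Schwarz inequality.

\paragraph{Step 3: rounding to a bijection.}
By~\eqref{eq:stretchG} and~\eqref{eq:equi} we can fix an outcome with
$\avgstretch(G) = O(1)$ and $\sum_P |N(P)-m(P)| = O(2^n/n)$. Give each point of $A$ two
slots. In each cell $P$, fill $\min(N(P),m(P))$ of the slots with distinct points $x$ such
that $G(x) \in P$. Place the remaining $O(2^n/n)$ points of $\cc$ arbitrarily in the
remaining slots. This defines an exactly two-to-one map $G' \colon \cc \to A$ with
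$\E_x[\dist(G(x),G'(x))] \leq 8 + n \cdot O(1/n)$. By the triangle inequality
$\avgstretch(G') = O(1)$.

We finish with a matching argument from~\cite{BS}. In some direction, say the last one, the
average stretch of $G'$ is at most $\avgstretch(G')$. Join each $w \in \cc[n-1]$ to
$G'(w \circ 0)$ and to $G'(w \circ 1)$. The resulting bipartite multigraph is $2$-regular,
so it has a perfect matching $\phi \colon \cc[n-1] \to A$. Put
$\Delta(w) = \dist(G'(w \circ 0),G'(w \circ 1))$. For both $a \in \{0,1\}$,
\[
  \dist(\phi(w),\phi(w')) \leq \Delta(w) + \dist(G'(w \circ a),G'(w' \circ a)) + \Delta(w').
\]
Averaging over $a$ and over the edges $(w,w')$ gives
$\avgstretch(\phi) \leq 4\,\avgstretch(G') = O(1)$.
\end{proof}

\subsection{The transport map}\label{sec:transport}

It remains to prove Lemma~\ref{lemma:transport}. The first two items are obtained by
standard methods. Item~1 is the existence of a semi-discrete optimal transport
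map~\cite{AHA}. For item~2 we use an infimal convolution inequality in the manner of
Maurey~\cite{Maurey}; see Augeri~\cite{Augeri} for a related inequality on the hypercube.
We abbreviate $Y(Z)$ to $Y$.

\begin{proof}[Proof of item 1]
Consider the function
\[
  \Psi(h) = \E \max_{y \in A}\bigl(\langle Z,y \rangle - h(y)\bigr)
  + \frac{1}{|A|}\sum_{y \in A} h(y).
\]
It is continuous, it is unchanged when a constant is added to $h$, and it is at least the
mean of $h$ minus the minimum of $h$. So it attains its minimum. Its derivative with
respect to $h(y)$ is $1/|A| - \Pr[Y = y]$, and this vanishes at a minimizer.
\end{proof}

\begin{proof}[Proof of item 2]
Let $c(z,y)$ be the sum of $|z_j|$ over all $j$ with $y_j \neq \sign(z_j)$. We claim that
for every $u \colon \{\pm1\}^n \to \R$,
\begin{equation}\label{eq:tau}
  \E \exp\Bigl(\tfrac12 \min_y \bigl(c(Z,y) + u(y)\bigr)\Bigr)
  \cdot 2^{-n}\sum_y e^{-u(y)/2} \leq 1.
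\end{equation}
For $n=1$ we may assume that $u(1) = 0$ and $u(-1) = a \geq 0$. With $\beta = e^{-a/2}$ the
two factors are $(3-\beta)/2$ and $(1+\beta)/2$, and their product is
$1-(1-\beta)^2/4$. For $n>1$, define $\bar u(y_n)$ by letting $e^{-\bar u(y_n)/2}$ be the
mean of $e^{-u/2}$ over the first $n-1$ coordinates. By induction, the conditional
expectation of the exponential given $Z_n$ is at most
$\exp(\frac12(c(Z_n,y_n) + \bar u(y_n)))$, for both values of $y_n$. The case $n=1$,
applied to $\bar u$, now gives~\eqref{eq:tau}.

By monotone convergence we may take $u = h/2$ on $A$ and $u = +\infty$ elsewhere. Since
$2c(z,y) = \|z\|_1 - \langle z,y \rangle$, the minimum in~\eqref{eq:tau} is then attained at
$Y$. By item~1, the inequality reads $\E[e^{(c(Z,Y)+u(Y))/2}] \cdot \E[e^{-u(Y)/2}] \leq 2$.
The Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:cost}
  \E[e^{c(Z,Y)/4}] \leq \sqrt2 \qquad \text{and} \qquad \E[c(Z,Y)] \leq 2.
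\end{equation}
Finally, $\dist(Y,\sign(Z)) \leq |\{j : |Z_j| \leq n^{-1/2}\}| + \sqrt n\, c(Z,Y)$. The
first term is binomial with mean at most $\sqrt n$. So the right side exceeds $n^{0.6}$ with
probability $\exp(-\Omega(n^{0.1}))$.
\end{proof}

For the other two items we look at how $Y(z)$ depends on one coordinate. Write $z_{-j}$ for
$z$ without its $j$th coordinate, and $z_{<j}$ for its first $j-1$ coordinates. For almost
every $z_{-j}$ there are points $y^{j,+},y^{j,-} \in A$, with $j$th coordinates $+1$ and
$-1$, and a threshold $\tau_j \in \R$, such that
\[
  Y(z) = y^{j,+} \text{ when } z_j > \tau_j, \qquad
  Y(z) = y^{j,-} \text{ when } z_j < \tau_j.
\]
Indeed, $y^{j,\pm}$ is the maximizer among the points with $y_j = \pm1$, and this does not
depend on $z_j$. Let $d_j = \dist(y^{j,+},y^{j,-})$. From now on these quantities are
evaluated at $Z_{-j}$, and $Z^{*j}$ denotes $Z$ with $Z_j$ replaced by $\tau_j$. Reversing
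the sign of $Z_j$ changes $Y$ exactly when $|Z_j| > |\tau_j|$. Thus item~3 states that
\begin{equation}\label{eq:goal}
  \sum_j \E[d_j e^{-|\tau_j|}] \leq 70n.
\end{equation}

The idea is as follows. Since $Y$ has nearly full entropy, most coordinates can be given a
predicted threshold that is very close to the true one. If $Y$ jumps in $d$ coordinates at
once, then all $d$ of them are at their true thresholds. But there are rarely $d$
coordinates that are much closer than $d/n$ to their predicted thresholds. So a large jump
forces large errors of prediction. This is a discrete counterpart of the fact that, for the
Gaussian measure, relative entropy controls the derivative of the optimal transport
map~\cite{CE}. The next claim provides the predictions.

\begin{claim}\label{claim:entropy}
There are nonnegative Borel functions $r_j(y,z)$ on $A \times \R^n$, with $r_j$ depending
only on $y$ and $z_1,\dots,z_j$, such that
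\begin{enumerate}
\item[(a)] $\sum_j \Pr[r_j(Y,Z) = 0] \leq 2\ln 2$;
\item[(b)] $\sum_j \E[r_j(Y,Z^{*j})] \leq 2\ln 2$;
\item[(c)] $\Pr[0 < r_j(Y,Z) \leq \delta \mid Y,Z_{<j}] \leq \delta$ for all $j$ and all
$\delta > 0$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $T(t) = \int_t^\infty p$, and put $V_j = T(Y_jZ_j)$ and $\Theta_j = T(Y_j\tau_j)$. Given
$(Y,Z_{-j})$, the variable $V_j$ is uniform on $(0,\Theta_j)$. Moreover $\Theta_j$ is the
conditional probability, given $Z_{-j}$, of the value that $Y$ takes. There are only two
possible values, so $\E[\ln(1/\Theta_j)] \leq \ln 2$.

For each fixed $y$ the vector $(T(y_jZ_j))_j$ is uniform on $(0,1)^n$. Hence, given $Y$, the
vector $V$ is uniform on a set of volume $2^{1-n}$. Let $\sigma_j$ be the conditional density
of $V_j$ given $(Y,Z_{<j})$. Then $\prod_j \sigma_j(V_j) = 2^{n-1}$ almost surely. The
expectations $\E[\ln \sigma_j(V_j)]$ are nonnegative, being relative entropies, and their
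sum is $(n-1)\ln 2$.

Let $(V_j',\Theta_j')$ be a copy of $(V_j,\Theta_j)$ that is conditionally independent of
$Z$ given $(Y,Z_{<j})$. By Jensen's inequality,
\[
  \E\bigl[\ln(\Theta_j\,\sigma_j(V_j)) \bigm| Y,Z_{-j}\bigr]
  \leq \ln \int_0^{\Theta_j} \sigma_j
  \leq -\Pr[V_j' \geq \Theta_j \mid Y,Z_{-j}].
\]
Taking expectations and summing over $j$, we obtain
\begin{equation}\label{eq:dtc}
  \sum_j \Pr[V_j' \geq \Theta_j] \leq n\ln2 - (n-1)\ln 2 = \ln 2.
\end{equation}
(The quantity that we have bounded by $\ln 2$ is Han's dual total correlation~\cite{Han} of
$V$ given $Y$.)

Let $a_j = a_j(Y,Z_{<j}) > 0$ be a conditional median of $\Theta_j$ given $(Y,Z_{<j})$, and
define
\[
  r_j(y,z) = \max\Bigl(0,\ 1 - \frac{T(y_jz_j)}{a_j(y,z_{<j})}\Bigr).
\]
For (a), conditional independence gives
\[
  \Pr[V_j \geq a_j] = \Pr[V_j' \geq a_j] \leq 2\Pr[V_j' \geq a_j \geq \Theta_j]
  \leq 2\Pr[V_j' \geq \Theta_j],
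\]
and we apply~\eqref{eq:dtc}. For (b), note that $V_j'$ is uniform on $(0,\Theta_j')$, and
that $\Theta_j' \geq a_j$ with conditional probability at least $1/2$. Therefore
\[
  \Pr[V_j' \geq \Theta_j] = \E[\max(0,1-\Theta_j/\Theta_j')]
  \geq \tfrac12 \E[\max(0,1-\Theta_j/a_j)] = \tfrac12\E[r_j(Y,Z^{*j})],
\]
and we apply~\eqref{eq:dtc} again. For (c) we may assume that $\delta < 1$. The event says
that $(1-\delta)a_j \leq V_j < a_j$. This implies $(1-\delta)\theta \leq V_j < \theta$ for
$\theta = \min(a_j,\Theta_j)$, which has probability at most $\delta$ given $(Y,Z_{-j})$.
\end{proof}

\begin{proof}[Proof of item 3]
Define the nonnegative functions
\[
  \xi_j(y,z) = \sup_{\delta > 0}\ \bigl(|\{i < j : r_i(y,z) \leq \delta\}| - 2n\delta\bigr).
\]
They depend only on $y$ and $z_{<j}$. For an integer $\ell \geq 1$, let $N_\ell$ count the
indices $i$ with $0 < r_i(Y,Z) \leq \ell/n$. By (c), conditioning on one coordinate after
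another, $\E[2^{N_\ell}] \leq (1+\ell/n)^n \leq e^\ell$. Hence
$\E[\sup_\ell (N_\ell - 2\ell)] \leq \log \sum_{\ell \geq 1} (e/4)^\ell < 1.1$. Rounding
$\delta$ up to a multiple of $1/n$ and using (a), we get
\begin{equation}\label{eq:xi}
  \E[\xi_j(Y,Z)] \leq 2\ln2 + 2 + 1.1 < 5.
\end{equation}

Next, for all $y$ and $z$ and every nonempty $S \seq [n]$,
\begin{equation}\label{eq:pointwise}
  |S|^2 \leq \sum_{j \in S}\bigl(2 + 4\xi_j(y,z) + 32n\, r_j(y,z)\bigr).
\end{equation}
To see this, let $d = |S|$, $r = \sum_{j \in S} r_j$ and $\delta = d/(8n)$, and let $j$ be
the $\ell$th smallest element of $S$. Among the $\ell-1$ earlier elements $i$, at most
$\xi_j + 2n\delta$ have $r_i \leq \delta$, and at most $r/\delta$ have $r_i > \delta$. So
$\ell - 1 \leq \xi_j + d/4 + 8nr/d$. Summing over $\ell$ gives
$d(d-1)/2 \leq \sum_{j \in S}\xi_j + d^2/4 + 8nr$, which is~\eqref{eq:pointwise}.

We integrate~\eqref{eq:pointwise} over the set where $Y$ jumps. Consider all triples
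$(y,y',z)$ in which $y$ and $y'$ are distinct points of $A$ that are both maximizers at $z$.
Let $S = S(y,y')$ be the set of coordinates in which $y$ and $y'$ differ. For fixed
$(y,y')$, the admissible $z$ lie in a hyperplane with normal $y-y'$. Let $\mu$ be the
measure on triples whose density with respect to surface measure on this hyperplane is
$|S|^{-1/2}\prod_i p(z_i)$. For \emph{every} $j \in S$ the hyperplane is a graph over
$z_{-j}$, with the same area element $|S|^{1/2}\,dz_{-j}$. Consequently, for each $j$ and
each nonnegative Borel function $g$,
\begin{equation}\label{eq:facet}
  \int \mathbf 1_{j \in S}\ g(y,y',z)\, d\mu
  = \E\Bigl[p(\tau_j)\bigl(g(y^{j,+},y^{j,-},Z^{*j}) + g(y^{j,-},y^{j,+},Z^{*j})\bigr)\Bigr].
\end{equation}
Taking $g = |S|$ and summing over $j$ shows that the left side of~\eqref{eq:goal} equals
$\int |S|^2\,d\mu$. Given $Z_{-j}$, each of the events $Y = y^{j,+}$ and $Y = y^{j,-}$ has
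probability at least $p(\tau_j)$. So if $g$ depends only on $(y,z)$,
then~\eqref{eq:facet} is at most $\E[g(Y,Z^{*j})]$. Note also that
$\xi_j(Y,Z^{*j}) = \xi_j(Y,Z)$. By~\eqref{eq:pointwise}, \eqref{eq:xi} and (b),
\[
  \int |S|^2\,d\mu \leq \sum_j \E\bigl[2 + 4\xi_j(Y,Z) + 32n\,r_j(Y,Z^{*j})\bigr]
  \leq 22n + (64\ln2)\,n < 70n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of item 4]
Let $\delta = n^{-0.1}$. Given $Z_{-j}$, the points $Y(Z)$ and $Y(\widetilde Z^j)$ differ
with probability $e^{-|\tau_j|}(1-e^{-|\tau_j|}) \leq |\tau_j|e^{-|\tau_j|}$, and then their
distance is $d_j$. By~\eqref{eq:goal}, the events $|\tau_j| \leq \delta$ contribute at most
$70\delta n$ to the sum.

Suppose that $|\tau_j| > \delta$. With conditional probability at least $\delta/5$, the
coordinate $Z_j$ has the sign of $\tau_j$ and $\delta/2 < |Z_j| < \delta$. It then
contributes at least $\delta/2$ to $c(Z,Y)$. So~\eqref{eq:cost} gives
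$\sum_j \Pr[|\tau_j| > \delta] \leq 20/\delta^2$. The vectors $Z$ and $\widetilde Z^j$ have
the same signs, so by item~2 their images are within distance $2n^{0.6}$, except with
probability $2n^{-3}$. The events $|\tau_j| > \delta$ therefore contribute at most
$40n^{0.8} + 2/n$.
\end{proof}

\section{Open Problems}

We close with three questions that our arguments do not answer.

\begin{question}
What is the best constant in Theorem~\ref{thm:all}? It is at least $3$ by
Theorem~\ref{thm:maj}, and our upper bound is very large. We do not know any balanced
function that requires more than $3$.
\end{question}

\begin{question}
Theorems~\ref{thm:all} and~\ref{thm:avg} use unrelated bijections. Does every balanced $f$
have a single mapping to $\Dict$ that is $O(1)$-Lipschitz and whose inverse has average
stretch $O(1)$? The mapping of~\cite{RS} achieves this for $\Maj$, as noted in~\cite{JS}.
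\end{question}

\begin{question}
Is every balanced halfspace in $\cc$ bi-Lipschitz equivalent to $\cc[n-1]$, with an absolute
constant? This is the remaining half of~\cite[Problem~5.1]{BCS}.
\end{question}

\end{document}
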